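\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pnorm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\big\lvert#1\big\rvert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\bigiprod}[2]{\big\langle#1,#2\big\rangle}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
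\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A resolvent proof of the leave-one-out representation]{A resolvent proof of the leave-one-out representation for approximate message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bao, Han and Xu showed that, for a symmetric Gaussian matrix with a general variance profile, every coordinate of an approximate message passing (AMP) iterate is close to the inner product of one row of the matrix with a vector computed without that row. After $t$ steps in dimension $n$, their error bound is of order $(\log n)^{ct^3}n^{-1/2}$.

This paper gives a short proof of their theorem, under the same assumptions. We write the whole trajectory as one equation, whose linearization is the resolvent of a nilpotent matrix. A single Schur complement then governs both the leave-one-out error and the diagonal blocks of this resolvent, and the cancellation produced by the Onsager term reduces to a scalar recursion. The proof uses no integration by parts and no derivatives in the matrix entries. It also improves the error to $C^t(\log n)^{3/2}n^{-1/2}$, which remains small for a number of iterations proportional to $\log n$.
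\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Approximate message passing (AMP) algorithms \cite{DMM09,BM11,Bol14} alternate between a coordinatewise nonlinearity and multiplication by a random matrix. For a symmetric $A\in\R^{n\times n}$ they take the form
\begin{align}\label{eqn:intro_AMP}
z^{(t+1)}=A\sF_t(z^{(t)})-b_t\circ \sF_{t-1}(z^{(t-1)}).
\end{align}
The last term, called the Onsager correction, is meant to cancel the effect of reusing $A$, so that each step behaves as if a fresh matrix had been drawn. The classical justifications use Gaussian conditioning \cite{BM11,Bol14} or moments \cite{BLM15}, and describe the iterates in the limit $n\to\infty$.

Bao, Han and Xu \cite{BHX25} found a form of this cancellation that holds at finite $n$ and for each coordinate. It is the main theorem of their paper, and their entrywise state evolution and their analysis of Ridge regression are built on it. So is the entrywise state evolution of general first order methods in \cite{Han24}. Our purpose is to give a simpler proof of this theorem.

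\subsection{The leave-one-out representation}

Let $A$ have independent centered Gaussian entries on and above the diagonal, with variances $\sigma_{k\ell}^2$ of order at most $1/n$. Let $z_{[-k]}^{(t)}$ be the result of running (\ref{eqn:intro_AMP}) with the $k$-th row and column of $A$ replaced by zeros. For smooth nonlinearities and a bounded initialization, \cite[Theorem 2.1]{BHX25} states that with high probability
\begin{align}\label{eqn:intro_loo}
\max_{k\in[n]}\bigabs{z_k^{(t+1)}-\bigiprod{A_k}{\sF_t(z^{(t)}_{[-k]})}}\leq (C\log n)^{c(1\vee t)^3}\cdot n^{-1/2}.
\end{align}
The two vectors in the inner product are independent, so the inner product is conditionally Gaussian.

Theorem \ref{thm:main} below contains this result, including its dependence on all parameters, and replaces the right side of (\ref{eqn:intro_loo}) by $C^{1\vee t}(\log n)^{3/2}n^{-1/2}$. The number of iterations for which the bound is useful grows from order $(\log n/\log\log n)^{1/3}$ to order $\log n$.

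\subsection{Proof techniques}

The proof in \cite{BHX25} reduces (\ref{eqn:intro_loo}) to showing that certain matrix polynomials have small expected traces. These traces are estimated by repeated Gaussian integration by parts, in an induction that passes back and forth between two families of polynomials. The remainder terms require delocalization of the derivatives $\partial z^{(t)}/\partial A_{ij}$, which is proved by a further, leave-two-out induction. This is the content of Propositions 4.3--4.4 and Lemmas 4.5--4.7 there, and none of it is needed here.

We regard the trajectory of coordinate $k$ as one vector $z_k$ indexed by time. Then (\ref{eqn:intro_AMP}) becomes a single equation $z=h+W\sF(z)$, where $h$ carries the initialization. With $\sD=\diag(\sF'(z))$, the response of $z$ to $h$ is the resolvent $G=(I-W\sD)^{-1}$. Eliminating all coordinates but $k$ gives two exact identities, of the form
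\begin{align*}
\hbox{leave-one-out error at $k$}=\overline{\Sigma}_k\,\sF(z)_k,\qquad G_{kk}-I=\Sigma_k\sD_kG_{kk}.
\end{align*}
The matrices $\overline{\Sigma}_k$ and $\Sigma_k$ are the same Schur complement term, or \emph{self-energy}, evaluated at two nearby arguments. By the Hanson--Wright inequality and the choice of $b_t$,
\begin{align}\label{eqn:intro_dyson}
\overline{\Sigma}_k\approx\Sigma_k\approx \sum_{\ell\in[n]}\sigma_{k\ell}^2\, S\sD_\ell(G_{\ell\ell}-I)S,
\end{align}
where $S$ is the shift in time. The resulting system for $(\Sigma_k,G_{kk}-I)$ is closed and is solved by zero. It is also stable, because each time depends only on earlier times. Hence $\overline{\Sigma}_k\approx 0$, which is the theorem.

Several ingredients are borrowed. The sequence of Schur complement, concentration of a quadratic form and stability of a self-consistent equation is the standard route to local laws for random matrices; see \cite{BK17}, and \cite{AEK17} for variance profiles. From \cite{BHX25} we keep the exact linearization by divided differences, the $\ell_2$ bound on the leave-one-out difference, and the use of delocalization to exchange diagonal factors (their Propositions 4.1, 4.2 and Lemma 4.9). The truncation in Section \ref{section:technical} is a variant of one used in \cite{CL21,BHX25}. All of these steps are proved below in the form we need.

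Finally, expressing the feedback on one coordinate through a linear response is the idea of the dynamical cavity method \cite{MPV87}. The absence of such feedback in AMP is familiar in physics; see \cite{OC20} for a heuristic account. Rigorous cavity arguments for response functions are given in \cite{FKLLS25,DGPZ26}, and \cite{CT21} compares AMP with a cavity iteration. These works prove limit theorems for fixed time horizons and equal variances, which do not include (\ref{eqn:intro_loo}). Our contribution is to use the closed system (\ref{eqn:intro_dyson}) directly at finite $n$, without identifying any limiting law.

\subsection{Organization}
Section \ref{section:main_results} states the theorem. Section \ref{section:main_steps} deduces it, by a deterministic argument, from four a priori estimates, which are proved in Section \ref{section:technical}. The only outside results used are the three standard inequalities recalled in Appendix \ref{section:appendix}.

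\subsection{Notation}
We put $[m:n]\equiv\{m,\ldots,n\}$, $[n]\equiv[1:n]$ and $a\vee b\equiv\max\{a,b\}$. The Euclidean and maximum norms of a vector are $\pnorm{\cdot}{}$ and $\pnorm{\cdot}{\infty}$. For a matrix, $\pnorm{\cdot}{\op}$, $\pnorm{\cdot}{F}$ and $\pnorm{\cdot}{\max}$ are the operator norm, the Frobenius norm and the largest absolute entry. The symbols $\circ$ and $\otimes$ stand for entrywise and Kronecker products, $e_k$ is the $k$-th basis vector of $\R^n$, and $A_k\equiv Ae_k$.

\section{Main results}\label{section:main_results}

Fix a symmetric matrix $V\in\R_{\geq 0}^{n\times n}$. Let $A$ be symmetric, with independent entries
\begin{align*}
A_{k\ell}\sim\mathcal{N}(0,\sigma_{k\ell}^2)\quad (k\leq \ell),\qquad \hbox{where }\sigma_{k\ell}^2\equiv V_{k\ell}^2/n,
\end{align*}
and let $z^{(0)}\in\R^n$ be independent of $A$. Given functions $\sF_{s,\ell}:\R\to\R$, write $\sF_s(u)\equiv(\sF_{s,\ell}(u_\ell))_{\ell\in[n]}$, and set $\sF_{-1}\equiv 0$. The AMP iterates are defined for $s\geq 0$ by
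\begin{align}\label{def:AMP}
z^{(s+1)}&=A\sF_s(z^{(s)})-b_s\circ\sF_{s-1}(z^{(s-1)}),\\
b_{s,k}&\equiv\sum_{\ell\in[n]}\sigma_{k\ell}^2\E\big[\sF_{s,\ell}'(z^{(s)}_\ell)\,\big|\,z^{(0)}\big].\nonumber
\end{align}
For $k\in[n]$ let $A_{[-k]}\equiv(A_{ij}\bm{1}_{i,j\neq k})_{i,j\in[n]}$. The leave-one-out iterates use the same vectors $b_s$:
\begin{align}\label{def:AMP_loo}
z_{[-k]}^{(s+1)}=A_{[-k]}\sF_s(z_{[-k]}^{(s)})-b_s\circ\sF_{s-1}(z_{[-k]}^{(s-1)}),\qquad z_{[-k]}^{(0)}=z^{(0)}.
\end{align}

\begin{theorem}\label{thm:main}
Let $t\geq 0$ be an integer, let $K,\Lambda\geq 2$, and assume:
\begin{enumerate}
\item[(S1)] Every entry of $V$ is at most $K$.
\item[(S2)] For $s\in[0:t]$ and $\ell\in[n]$, the function $\sF_{s,\ell}$ is $C^2$ and
\begin{align*}
\abs{\sF_{s,\ell}(0)}+\big(\pnorm{\sF_{s,\ell}'}{\infty}\vee\pnorm{\sF_{s,\ell}''}{\infty}\big)\leq\Lambda.
\end{align*}
\end{enumerate}
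Put $L\equiv 1+\pnorm{z^{(0)}}{\infty}$. There is a universal constant $c_0$ with the following property. For every $x\in[1,n]$, the bound
\begin{align}\label{ineq:main_1}
\max_{k\in[n]}\bigabs{z_k^{(t+1)}-\bigiprod{A_k}{\sF_t(z^{(t)}_{[-k]})}}\leq (K\Lambda)^{c_0(1\vee t)}\cdot L^2x^{3/2}\cdot n^{-1/2}
\end{align}
fails with $\Prob(\cdot|z^{(0)})$-probability at most $14n^2e^{-x}$. In particular, for every $D>0$ there is $c_1=c_1(D)$ such that
\begin{align}\label{ineq:main_2}
\max_{k\in[n]}\bigabs{z_k^{(t+1)}-\bigiprod{A_k}{\sF_t(z^{(t)}_{[-k]})}}\leq \big(c_1K\Lambda L\log n\big)^{c_0(1\vee t)}\cdot n^{-1/2}
\end{align}
fails with $\Prob(\cdot|z^{(0)})$-probability at most $c_1n^{-D}$.
\end{theorem}

Theorem 2.1 of \cite{BHX25} is (\ref{ineq:main_2}) with the larger exponent $c_0(1\vee t)^3$.

\begin{remark}
The exponent must grow at least linearly in $t$. Take $V_{k\ell}=1$, $z^{(0)}=(1,\ldots,1)$ and $\sF_{s,\ell}(u)=\Lambda u$. The error at coordinate $k$ is then $\Lambda^{t+1}P(A)$, for a polynomial $P$ that does not depend on $\Lambda$. If $t\geq 1$, then $P$ contains the monomial $A_{kk}^{t+1}$, so $P(A)\neq 0$ almost surely. Letting $\Lambda\to\infty$ shows that the power of $\Lambda$ in the theorem cannot be smaller than $t+1$.
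\end{remark}

\section{Proof of Theorem \ref{thm:main}: main steps}\label{section:main_steps}

We condition on $z^{(0)}$ throughout, so the vectors $b_s$ are deterministic. There are $T\equiv t+2$ relevant times, $s\in[0:t+1]$. The function $\sF_{t+1}$ plays no part in the theorem, and we set it to $0$.

We write $p\lesssim q$ if $p\leq(K\Lambda)^{cT}q$ for a universal constant $c$, and $\bigo(q)$ for a matrix of operator norm $\lesssim q$. Since $K\Lambda\geq 4$, this notation absorbs universal constants and fixed powers of $K$, $\Lambda$ and $T$.

\subsection{Decomposition via the Schur complement}

A vector $v\in\R^n\otimes\R^T$ has blocks $v_1,\ldots,v_n\in\R^T$, whose entries are indexed by time. A matrix $Y$ on this space has $T\times T$ blocks $Y_{k\ell}$. Let $S$ be the shift on $\R^T$, given by $(Su)_0=0$ and $(Su)_{s+1}=u_s$. Define
\begin{align*}
h_k\equiv(z_k^{(0)},0,\ldots,0),\quad \sF(v)_k\equiv\big(\sF_{s,k}(v_{k,s})\big)_{s\in[0:t+1]},\quad \sB_k\equiv\diag\big((b_{s,k})_{s\in[0:t+1]}\big).
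\end{align*}
For a symmetric $M\in\R^{n\times n}$, let $W(M)$ be the matrix with blocks
\begin{align*}
W(M)_{k\ell}\equiv M_{k\ell}S-\bm{1}_{k=\ell}\,S\sB_kS.
\end{align*}
These blocks are strictly lower triangular, so the equation
\begin{align}\label{eqn:space_time}
z(M)=h+W(M)\sF(z(M))
\end{align}
determines $z(M)$ one time after another. It is (\ref{def:AMP}) when $M=A$, and (\ref{def:AMP_loo}) when $M=A_{[-k]}$. The matrices $\sB_k$ stay fixed as $M$ varies.

Call a diagonal matrix $\sJ$ on $\R^n\otimes\R^T$ a \emph{slope matrix} if $\pnorm{\sJ}{\op}\leq\Lambda$, and write $\sJ_k\equiv\sJ_{kk}$. Our examples are the divided differences
\begin{align*}
\sD[u,v]\equiv\diag\Big(\int_0^1\sF'\big(v+\theta(u-v)\big)\,\mathrm{d}\theta\Big),\quad\hbox{which satisfy}\quad \sF(u)-\sF(v)=\sD[u,v](u-v).
\end{align*}
Let $\cK$ be the set of symmetric $M$ with $\pnorm{M}{\op}\leq C_0K$, where $C_0$ is the constant of Lemma \ref{lem:standard}. If $A\in\cK$, then $A_{[-k]}\in\cK$ and $\pnorm{A_k}{}\leq C_0K$. For $M\in\cK$ we have $\pnorm{W(M)}{\op}\leq C_0K+K^2\Lambda$. For any $M$, the $T$-th powers of $W(M)\sJ$ and $\sJ W(M)$ vanish, so the inverses below exist and are geometric series with $T$ terms. Thus, for $M\in\cK$ and every slope matrix $\sJ$,
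\begin{align}\label{ineq:resolvent}
\pnorm{(I-W(M)\sJ)^{-1}}{\op}+\pnorm{(I-\sJ W(M))^{-1}}{\op}\lesssim 1.
\end{align}

For the full system and the system without coordinate $k$, put
\begin{align*}
W&\equiv W(A), & z&\equiv z(A), & \sD&\equiv\sD[z,z], & G&\equiv(I-W\sD)^{-1},\\
\tilde{W}&\equiv W(A_{[-k]}), & \tilde{z}&\equiv z(A_{[-k]}), & \tilde{\sD}&\equiv\sD[\tilde{z},\tilde{z}], & \tilde{G}&\equiv(I-\tilde{W}\tilde{\sD})^{-1}.
\end{align*}
Also let $\overline{\sD}\equiv\sD[z,\tilde{z}]$ and $U\equiv(A_k-A_{kk}e_k)\otimes I_T$, so that $U^\top v=\sum_{\ell\neq k}A_{k\ell}v_\ell$. The dependence on $k$ of $U$, $\overline{\sD}$ and the objects with a tilde is left implicit. The self-energy of coordinate $k$ at a slope matrix $\sJ$ is the strictly lower triangular $T\times T$ matrix
\begin{align}\label{def:Sigma}
\Sigma_k(\sJ)\equiv W_{kk}+SU^\top\sJ(I-\tilde{W}\sJ)^{-1}US.
\end{align}

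\begin{proposition}\label{prop:schur}
For every $k\in[n]$,
\begin{align}
z_k&=h_k+SU^\top\sF(\tilde{z})+\Sigma_k(\overline{\sD})\,\sF(z)_k,\label{eqn:schur_z}\\
G_{kk}&=I+\Sigma_k(\sD)\,\sD_kG_{kk}.\label{eqn:schur_G}
\end{align}
\end{proposition}

\begin{proof}
By the definition of $W$, any vector $w$ satisfies
\begin{align}\label{eqn:W_split}
(Ww)_k=W_{kk}w_k+SU^\top w,\qquad (Ww)_\ell=(\tilde{W}w+USw_k)_\ell\quad(\ell\neq k).
\end{align}
Suppose that a vector $v$, a slope matrix $\sJ$ and some $\alpha\in\R^T$ obey
\begin{align}\label{eqn:off_k}
v_\ell=(\tilde{W}\sJ v+US\alpha)_\ell\quad\hbox{for all }\ell\neq k.
\end{align}
Then $v=(I-\tilde{W}\sJ)^{-1}(US\alpha+r)$ for some $r$ supported on block $k$. Both $\tilde{W}$ and $\sJ$ preserve the space of vectors supported on block $k$, and $U^\top$ annihilates it. Therefore
\begin{align}\label{eqn:elimination}
W_{kk}\alpha+SU^\top\sJ v=\Sigma_k(\sJ)\alpha.
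\end{align}

We use this twice. First take $v=z-\tilde{z}$, $\sJ=\overline{\sD}$ and $\alpha=\sF(z)_k$. Subtracting the equations (\ref{eqn:space_time}) for $z$ and $\tilde{z}$, and using (\ref{eqn:W_split}), gives (\ref{eqn:off_k}). Block $k$ of the equation for $z$ reads $z_k=h_k+W_{kk}\alpha+SU^\top(\sF(\tilde{z})+\sJ v)$, which is (\ref{eqn:schur_z}) by (\ref{eqn:elimination}).

Next, for $u\in\R^T$, take $v=G(e_k\otimes u)$, $\sJ=\sD$ and $\alpha=\sD_kv_k=\sD_kG_{kk}u$. Then $v=e_k\otimes u+W\sD v$. By (\ref{eqn:W_split}), this gives (\ref{eqn:off_k}) and $G_{kk}u=u+W_{kk}\alpha+SU^\top\sJ v$. Now (\ref{eqn:elimination}) yields (\ref{eqn:schur_G}).
\end{proof}

\subsection{Some a priori estimates}

Fix $x\in[1,n]$ and set
\begin{align*}
\delta\equiv Lx\cdot n^{-1/2}.
\end{align*}
The distribution of $A$ enters only through the next proposition, which is proved in Section \ref{section:technical}.

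\begin{proposition}\label{prop:apriori}
There is an event $\mathcal{E}$ of probability at least $1-14n^2e^{-x}$ on which $A\in\cK$ and, for every $k\in[n]$,
\begin{enumerate}
\item[(E1)] $\pnorm{z-\tilde{z}}{}+\pnorm{\sF(z)_k}{}+\pnorm{\sF(\tilde{z})_k}{}\lesssim L\sqrt{x}$;
\item[(E2)] $\abs{A_{kk}}+\pnorm{\tilde{G}U}{\max}\lesssim\sqrt{x/n}$;
\item[(E3)] $U^\top\tilde{\sD}\tilde{G}U=\sum_{\ell\in[n]}\sigma_{k\ell}^2(\tilde{\sD}\tilde{G})_{\ell\ell}+\bigo(\delta)$;
\item[(E4)] $\sB_k=\sum_{\ell\in[n]}\sigma_{k\ell}^2\sD_\ell+\bigo(\delta)$.
\end{enumerate}
\end{proposition}

\subsection{The self-energy control}

We first derive (\ref{eqn:intro_dyson}).

\begin{lemma}\label{lem:dyson}
On $\mathcal{E}$, for every $k\in[n]$ and $\sJ\in\{\sD,\overline{\sD}\}$,
\begin{align}\label{eqn:dyson}
\Sigma_k(\sJ)=\sum_{\ell\in[n]}\sigma_{k\ell}^2\,S\sD_\ell(G_{\ell\ell}-I)S+\bigo(\delta).
\end{align}
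\end{lemma}

\begin{proof}
For both choices of $\sJ$, (S2) and (E1) give $\pnorm{\sJ-\tilde{\sD}}{F}\leq\Lambda\pnorm{z-\tilde{z}}{}\lesssim L\sqrt{x}$.

\noindent(\textbf{Step 1}). We replace $\sJ$ by $\tilde{\sD}$ in (\ref{def:Sigma}). The identity
\begin{align*}
\sJ(I-\tilde{W}\sJ)^{-1}-\tilde{\sD}\tilde{G}=(I-\sJ\tilde{W})^{-1}(\sJ-\tilde{\sD})\tilde{G}
\end{align*}
is checked by multiplying by $I-\sJ\tilde{W}$ on the left and by $I-\tilde{W}\tilde{\sD}$ on the right. Since $\sJ-\tilde{\sD}$ is diagonal and $\tilde{G}U$ has $T$ columns, (E2) gives
\begin{align*}
\pnorm{(\sJ-\tilde{\sD})\tilde{G}U}{F}\leq\sqrt{T}\,\pnorm{\sJ-\tilde{\sD}}{F}\,\pnorm{\tilde{G}U}{\max}\lesssim\delta.
\end{align*}
Using (\ref{ineq:resolvent}) and $\pnorm{U}{\op}\leq C_0K$, and then (E3), we get
\begin{align}\label{eqn:dyson_1}
U^\top\sJ(I-\tilde{W}\sJ)^{-1}U=U^\top\tilde{\sD}\tilde{G}U+\bigo(\delta)=\sum_{\ell\in[n]}\sigma_{k\ell}^2(\tilde{\sD}\tilde{G})_{\ell\ell}+\bigo(\delta).
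\end{align}

\noindent(\textbf{Step 2}). We remove the tildes in the last sum. We have $G-\tilde{G}=G(W\sD-\tilde{W}\tilde{\sD})\tilde{G}$, where $\pnorm{W-\tilde{W}}{F}\leq\sqrt{2T}\,\pnorm{A_k}{}\lesssim 1$ and $\pnorm{\sD-\tilde{\sD}}{F}\lesssim L\sqrt{x}$. So (\ref{ineq:resolvent}) gives $\pnorm{\sD G-\tilde{\sD}\tilde{G}}{F}\lesssim L\sqrt{x}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{\ell\in[n]}\sigma_{k\ell}^2\pnorm{(\sD G-\tilde{\sD}\tilde{G})_{\ell\ell}}{F}\leq K^2n^{-1/2}\pnorm{\sD G-\tilde{\sD}\tilde{G}}{F}\lesssim\delta.
\end{align*}
The left side of (\ref{eqn:dyson_1}) is therefore $\sum_\ell\sigma_{k\ell}^2\sD_\ell G_{\ell\ell}+\bigo(\delta)$. Finally, (E2) and (E4) give
\begin{align*}
W_{kk}=A_{kk}S-S\sB_kS=-\sum_{\ell\in[n]}\sigma_{k\ell}^2\,S\sD_\ell S+\bigo(\delta).
\end{align*}
Inserting both expressions in (\ref{def:Sigma}) proves (\ref{eqn:dyson}).
\end{proof}

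Equations (\ref{eqn:schur_G}) and (\ref{eqn:dyson}) form a closed system, which we now estimate forward in time.

\begin{proposition}\label{prop:self_energy}
On $\mathcal{E}$, we have $G_{kk}=I+\bigo(\delta)$ and $\Sigma_k(\overline{\sD})=\bigo(\delta)$ for every $k\in[n]$.
\end{proposition}

\begin{proof}
For a $T\times T$ matrix $Y$ and a time $s$, let $\abs{Y}_s\equiv\max_{r\leq s}\sum_q\abs{Y_{rq}}$, and let $\abs{Y}_{-1}\equiv 0$. The norms $\abs{Y}_{T-1}$ and $\pnorm{Y}{\op}$ agree up to a factor $\sqrt{T}$. Moreover,
\begin{align*}
\abs{SYS}_s\leq\abs{Y}_{s-1},\qquad \abs{NY}_s\leq\abs{N}_s\,\abs{Y}_{s-1}\quad\hbox{for strictly lower triangular }N.
\end{align*}
Put $m_s\equiv\max_{k}\abs{G_{kk}-I}_s$. By Lemma \ref{lem:dyson} and $\sum_\ell\sigma_{k\ell}^2\leq K^2$, there is a positive $\eta\lesssim\delta$ such that $\abs{\Sigma_k(\sD)}_s\leq K^2\Lambda m_{s-1}+\eta$ for all $k$ and $s$. Hence (\ref{eqn:schur_G}) implies
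\begin{align}\label{ineq:recursion}
m_s\leq\Lambda\,(K^2\Lambda m_{s-1}+\eta)(1+m_{s-1}),\qquad m_{-1}=0.
\end{align}

Let $\kappa\equiv 4K^2\Lambda^2$, so that $\kappa^T\lesssim 1$. If $\kappa^T\eta\leq 1$, then $m_s\leq\kappa^{s+1}\eta$ for all $s\leq T-1$. Indeed, $m_{s-1}\leq\kappa^s\eta\leq 1$ and (\ref{ineq:recursion}) give $m_s\leq 2\Lambda(K^2\Lambda\kappa^s+1)\eta\leq\kappa^{s+1}\eta$. If $\kappa^T\eta>1$, then (\ref{ineq:resolvent}) already gives $m_{T-1}\lesssim 1<\kappa^T\eta$. In both cases $m_{T-1}\lesssim\delta$, which is the first claim. The second follows from it by (\ref{eqn:dyson}) with $\sJ=\overline{\sD}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

At time $t+1$, the identity (\ref{eqn:schur_z}) reads
\begin{align*}
z_k^{(t+1)}-\bigiprod{A_k}{\sF_t(z_{[-k]}^{(t)})}=\big(\Sigma_k(\overline{\sD})\sF(z)_k\big)_{t+1}-A_{kk}\sF_{t,k}(z^{(t)}_{[-k],k}).
\end{align*}
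On $\mathcal{E}$, Proposition \ref{prop:self_energy}, (E1) and (E2) show that the absolute value of the right side is $\lesssim\delta\cdot L\sqrt{x}=L^2x^{3/2}n^{-1/2}$, for all $k$. Since $T\leq 3(1\vee t)$, this proves (\ref{ineq:main_1}), and we may take $c_0\geq 2$.

For (\ref{ineq:main_2}), choose $n_0=n_0(D)\geq 3$ such that $(D+2)\log n\leq n$ whenever $n\geq n_0$, and let $c_1\equiv\max\{14,D+2,n_0^D\}$. If $n\geq n_0$, apply (\ref{ineq:main_1}) with $x=(D+2)\log n$. If $n<n_0$, then $c_1n^{-D}\geq 1$ and there is nothing to prove.\qed

\section{Proof of Proposition \ref{prop:apriori}}\label{section:technical}

We apply Lemma \ref{lem:standard} with $y\equiv x+T$, and note that $y\lesssim x$.

\noindent(\textbf{Step 1}). We begin with deterministic bounds. For $M,M'\in\cK$, put $v=z(M)-z(M')$ and $\sJ=\sD[z(M),z(M')]$. By (\ref{eqn:space_time}), $v=W(M)\sJ v+((M-M')\otimes S)\sF(z(M'))$. Thus (\ref{ineq:resolvent}) gives
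\begin{align}\label{ineq:stability}
\pnorm{z(M)-z(M')}{}\lesssim\pnorm{((M-M')\otimes S)\sF(z(M'))}{}.
\end{align}
For the zero matrix the coordinates decouple, and $w\equiv z(0_{n\times n})$ satisfies $\abs{w_{k,0}}\leq L$, $w_{k,1}=0$ and $\abs{w_{k,s+1}}\leq K^2\Lambda^2(1+\abs{w_{k,s-1}})$. Since row $k$ of $A_{[-k]}$ vanishes, $\tilde{z}_k=w_k$. So for every $k$,
\begin{align}\label{ineq:isolated}
\pnorm{\sF(\tilde{z})_k}{}=\pnorm{\sF(w)_k}{}\lesssim L.
\end{align}
In particular $\pnorm{\sF(w)}{}\lesssim L\sqrt{n}$. Applying (\ref{ineq:stability}) first with $M'=0_{n\times n}$ and then with a general $M'$, we obtain for all $M,M'\in\cK$
\begin{align}\label{ineq:l2}
\pnorm{\sF(z(M))}{}\lesssim L\sqrt{n},\qquad \pnorm{z(M)-z(M')}{}\lesssim L\sqrt{n}\,\pnorm{M-M'}{F}.
\end{align}

\noindent(\textbf{Step 2}). We prove (E1)--(E3). Fix $k$, and condition on a value of $A_{[-k]}$ in $\cK$. This fixes $\tilde{z}$, $\tilde{\sD}$ and $\tilde{G}$, while $A_k$ still has independent $\mathcal{N}(0,\sigma_{k\ell}^2)$ entries, with $\sigma_{k\ell}^2\leq K^2/n$. By Lemma \ref{lem:standard}(2)--(3), for a fixed vector $u$ and matrix $Q$, each of the bounds
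\begin{align}\label{ineq:forms}
\abs{\iprod{A_k}{u}}\lesssim\sqrt{\frac{x}{n}}\,\pnorm{u}{},\qquad \Big|A_k^\top QA_k-\sum_{\ell\in[n]}\sigma_{k\ell}^2Q_{\ell\ell}\Big|\lesssim\frac{x}{n}\,\pnorm{Q}{F}
\end{align}
fails with probability at most $2e^{-y}$. We apply them to the following forms.
\begin{itemize}
\item The number $A_{kk}$ and the $nT^2$ entries of $\tilde{G}U$ are linear forms with $\pnorm{u}{}\lesssim 1$, by (\ref{ineq:resolvent}). This gives (E2).
\item Each of the $T^2$ entries of $U^\top\tilde{\sD}\tilde{G}U$ is a quadratic form, in which $Q$ is an $n\times n$ submatrix of $\tilde{\sD}\tilde{G}$ with row and column $k$ set to zero. Thus $\pnorm{Q}{F}\leq\sqrt{n}\,\pnorm{\tilde{\sD}\tilde{G}}{\op}\lesssim\sqrt{n}$. This gives (E3), as the term $\ell=k$ there is $\bigo(1/n)$.
\item The $T$ entries of $U^\top\sF(\tilde{z})$ are linear forms with $\pnorm{u}{}\lesssim L\sqrt{n}$, by (\ref{ineq:l2}). Thus $\pnorm{U^\top\sF(\tilde{z})}{}\lesssim L\sqrt{x}$.
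\end{itemize}
Next observe that
\begin{align*}
((A-A_{[-k]})\otimes S)\sF(\tilde{z})=e_k\otimes SU^\top\sF(\tilde{z})+A_k\otimes S\sF(\tilde{z})_k.
\end{align*}
If also $A\in\cK$, this vector has norm $\lesssim L\sqrt{x}$, by the last item and (\ref{ineq:isolated}). Then (\ref{ineq:stability}) gives $\pnorm{z-\tilde{z}}{}\lesssim L\sqrt{x}$. Together with (\ref{ineq:isolated}) and $\pnorm{\sF(z)_k-\sF(\tilde{z})_k}{}\leq\Lambda\pnorm{z-\tilde{z}}{}$, this is (E1).

\noindent(\textbf{Step 3}). We prove (E4). Fix $k$ and a time $s$, and let
\begin{align*}
f(M)\equiv\sum_{\ell\in[n]}\sigma_{k\ell}^2\sF_{s,\ell}'\big(z(M)_{\ell,s}\big).
\end{align*}
Then $\abs{f}\leq K^2\Lambda$ and $\E f(A)=b_{s,k}$. For $M,M'\in\cK$, (S2) and (\ref{ineq:l2}) give
\begin{align*}
\abs{f(M)-f(M')}\leq K^2\Lambda n^{-1/2}\pnorm{z(M)-z(M')}{}\lesssim L\,\pnorm{M-M'}{F}.
\end{align*}
Let $\Pi$ be the nearest-point projection, in Frobenius norm, onto the closed convex set $\cK$. It is $1$-Lipschitz. The matrix $A$ is a $K\sqrt{2/n}$-Lipschitz function of a standard Gaussian vector, so $f(\Pi(A))$ is a function of that vector with Lipschitz constant $\lesssim Ln^{-1/2}$. By Lemma \ref{lem:standard}(2), except with probability $2e^{-y}$,
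\begin{align*}
\abs{f(\Pi(A))-\E f(\Pi(A))}\lesssim L\sqrt{x/n}\leq\delta.
\end{align*}
When $A\in\cK$ we have $f(\Pi(A))=f(A)$. By Lemma \ref{lem:standard}(1), it follows that $\abs{\E f(\Pi(A))-b_{s,k}}\leq 8K^2\Lambda e^{-n}\lesssim\delta$. Using this for the $T$ values of $s$ gives (E4).

\noindent(\textbf{Step 4}). For each $k$ we have excluded $1+nT^2+T^2+2T\leq 5nT^2$ events, each of probability at most $2e^{-x-T}$. Let $\mathcal{E}$ be the event that $A\in\cK$ and none of these occurs for any $k$. Since $T^2e^{-T}\leq 1$ and $x\leq n$, we have $\Prob(\mathcal{E}^c)\leq 4e^{-n}+10n^2e^{-x}\leq 14n^2e^{-x}$.\qed

\appendix

\section{Auxiliary results}\label{section:appendix}

\begin{lemma}\label{lem:standard}
Let $A$ be as in Section \ref{section:main_results}, satisfying \textup{(S1)}, let $g$ be a standard Gaussian vector, and let $y\geq 1$. For a universal constant $C_0$:
\begin{enumerate}
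\item $\Prob\big(\pnorm{A}{\op}>C_0K\big)\leq 4e^{-n}$.
\item If $\varphi$ is $\lambda$-Lipschitz, then $\Prob\big(\abs{\varphi(g)-\E\varphi(g)}>\lambda\sqrt{2y}\big)\leq 2e^{-y}$.
\item For any square matrix $Q$, $\Prob\big(\abs{g^\top Qg-\tr Q}>C_0\,y\pnorm{Q}{F}\big)\leq 2e^{-y}$.
\end{enumerate}
\end{lemma}

Part (1) is a case of \cite[Corollary 4.4.8]{Ver18}. Part (2) is Gaussian concentration \cite[Theorem 5.6]{BLM13}. Part (3) is the Hanson--Wright inequality \cite[Theorem 1.1]{RV13}, combined with $\pnorm{Q}{\op}\leq\pnorm{Q}{F}$.

\end{document}
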